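\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sat}{sat}
\newcommand{\F}{\mathcal{F}}

\title{Minimum $K_{t-1,t}$-saturated bipartite graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$ by $n$ bipartite graph is $K_{s,t}$-saturated if it is a maximal $K_{s,t}$-free spanning subgraph of $K_{n,n}$. Moshkovitz and Shapira conjectured a formula for the least number of edges in such a graph. For $s=t-1$ and sufficiently large $n$, Chakraborti, Chen, and Hasabnis proved the formula and determined all extremal graphs. We give a short, self-contained proof of their theorem, including the classification. The proof counts edges from a single vertex of minimum degree. It uses no asymptotic estimates and works for every $n\ge 4(t-1)^2$.
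\end{abstract}

\section{Introduction}

Let $H$ be a bipartite graph. An $n$ by $n$ bipartite graph $G$ is called \emph{$H$-saturated} if it is $H$-free and ceases to be so whenever a missing edge between its two classes is added. We write $\sat(K_{n,n},H)$ for the least number of edges in such a graph.

This parameter goes back to Erd\H{o}s, Hajnal, and Moon \cite{EHM}, who conjectured its value for $H=K_{s,s}$. Wessel \cite{W} and Bollob\'as \cite{B} settled that conjecture by solving the `ordered' problem for $K_{s,t}$, in which one prescribes the class of $G$ that must contain the side of size $s$. See \cite{CFFS} for a survey of the area. When both orientations are allowed, Moshkovitz and Shapira proposed the following answer and gave a construction attaining it.

\begin{conjecture}[\cite{MS}]\label{conj}
For $1\le s<t$ and all $n$ that are large enough in terms of $s$ and $t$,
\[
\sat(K_{n,n},K_{s,t})=(s+t-2)n-\left\lfloor\frac{(s+t-2)^2}{4}\right\rfloor .
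\]
\end{conjecture}

Gan, Kor\'andi, and Sudakov \cite{GKS} obtained the lower bound $(s+t-2)n-(s+t-2)^2$ and proved the conjecture for $K_{2,3}$. Chakraborti, Chen, and Hasabnis \cite{CCH} improved the constant term of this bound and, as their main result, settled the whole case $s=t-1$. It is this main result that we reprove.

To state it, let $\F^n_{t-1,t}$ consist of the $K_{t-1,t}$-free $n$ by $n$ bipartite graphs in which one class has $t-2$ vertices of degree $n$ and $n-t+2$ vertices of degree $t-1$. The following theorem was proved in \cite{CCH} for $n$ beyond an unspecified threshold depending on $t$.

\begin{theorem}\label{main}
Let $t\ge2$ and $n\ge4(t-1)^2$. Then
\[
\sat(K_{n,n},K_{t-1,t})=(2t-3)n-(t-1)(t-2).
\]
Moreover, the extremal graphs are exactly the members of $\F^n_{t-1,t}$.
\end{theorem}

The main counts in \cite{GKS} and \cite{CCH} start from a \emph{core}, a subgraph that contains the neighborhoods of two vertices, one from each class. An exact result requires a very small and dense core. Most of the work in \cite{CCH} is a sequence of asymptotic refinements that either finds such a core or determines the graph, and a further case analysis treats the graphs that have one.

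We avoid the search for a core by counting from just one vertex of minimum degree, whatever that degree is. A weighted count shows that all but a few vertices in its class share at least $t-2$ neighbors with it. Applying this one lemma at two well-chosen vertices gives both the bound and the classification.

Several ingredients come from the earlier papers. Sorting vertices by their number of neighbors in a small set, Observation~\ref{obs:C}, and the count in Proposition~\ref{mindeg} are adapted from \cite[Section 2]{GKS}. The equality case of that proposition follows \cite[Section 2]{CCH}. The case division in Lemma~\ref{count}, and the missing edge tested in its second case, have counterparts in \cite[Section 4]{CCH}, where a core is available. What is new here is the count without a core, its weighting, and the change of starting vertex that ends the proof. No result from these papers is assumed.

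Section~\ref{sec:prelim} sets up notation and handles minimum degree less than $t-1$. Section~\ref{sec:count} contains the counting lemma, and Section~\ref{sec:nice} deduces Theorem~\ref{main}. We close with some remarks.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. We say that $X$ is \emph{complete} to $Y$ if all possible edges between them are present. Put $k=t-2$, so that the forbidden graph is $K_{k+1,k+2}$ and $n\ge4(k+1)^2$. The value claimed in Theorem~\ref{main} is
\[
m=kn+(k+1)(n-k)=(k+1)n+k(n-k-1).
\]

Every graph in $\F=\F^n_{t-1,t}$ has $m$ edges. It is also saturated. Indeed, let $S$ be the set of $k$ vertices of degree $n$ from the definition, and let $vy$ be a missing edge with $v$ in the class of $S$. Adding $vy$ makes $S\cup\{v\}$ complete to $N(v)\cup\{y\}$. To see that $\F$ is non-empty, join $k$ vertices of each class to the whole opposite class and put a perfect matching on the remaining vertices. Each class then has only $k$ vertices of degree at least $k+2$, so there is no $K_{k+1,k+2}$.

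It remains to show that every saturated graph with at most $m$ edges belongs to $\F$. For $k=0$ this is clear, since the saturated graphs are the perfect matchings. So, for the rest of the proof, suppose for a contradiction that
\begin{center}
$k\ge1$, \quad $G$ is $K_{k+1,k+2}$-saturated, \quad $e(G)\le m$, \quad and \quad $G\notin\F$.
\end{center}

Let $U$ and $U'$ be the classes of $G$. By saturation, every missing edge $vy$ with $v\in U$ and $y\in U'$ has a \emph{witness} $(P,P')$. This means that $P\subseteq N(y)$ is complete to $P'\subseteq N(v)$ and that $\{|P|,|P'|\}=\{k,k+1\}$. Let $\delta$ be the minimum degree of $G$. Since $e(G)<(2k+1)n$, we have $\delta\le2k<n$, and the existence of witnesses gives $\delta\ge k$.

\begin{definition}
A \emph{root} is a vertex of degree $\delta$. Given a root $u$, name the classes so that $u\in U$, and partition them as follows.
\begin{itemize}
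\item Let $A'=N(u)$.
\item Let $A$, $B$, and $C$ consist of the vertices of $U$ with more than $k$, exactly $k$, and fewer than $k$ neighbors in $A'$, respectively.
\item Let $B'$ and $C'$ consist of the vertices of $U'\setminus A'$ with at least $k$ and fewer than $k$ neighbors in $A$, respectively.
\end{itemize}
\end{definition}

The statements below hold for every root, in either class.

\begin{observation}\label{obs:C}
If $y\in C'$, then every witness $(P,P')$ of $uy$ has $|P|=k+1$ and $P\subseteq A\cup B$. In particular, $y$ has at least $k+1$ neighbors in $A\cup B$.
\end{observation}

\begin{proof}
As $P'\subseteq A'$, we have $P\subseteq A\cup B$. If $|P'|=k+1$, then $P$ consists of $k$ neighbors of $y$ in $A$, contrary to $y\in C'$.
\end{proof}

We first dispose of the smallest possible value of $\delta$.

\begin{proposition}\label{mindeg}
We have $\delta\ge k+1$.
\end{proposition}

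\begin{proof}
Suppose that $\delta=k$, and take a root $u$. Then $A$ and $B'$ are empty, and Observation~\ref{obs:C} gives
\[
e(G)=e(B,A')+e(B,C')+e(C,U')\ge k|B|+(k+1)(n-k)+k|C|=m.
\]
Equality must hold. Thus each vertex of $C'$ has exactly $k+1$ neighbors in $B$, and each vertex of $C$ has degree $k$. In particular, every vertex of $U$ of degree more than $k$ is complete to $N(u)$.

If $C$ were empty, then $G$ would be in $\F$. So there is some $w\in C$, and it is a root with $N(w)\ne N(u)$. By the same argument, every vertex of $U$ of degree more than $k$ is complete to $N(w)$. Choose $y\in U'\setminus(N(u)\cup N(w))$. Its $k+1$ neighbors in $B$ have degree more than $k$, so they are complete to $N(u)\cup N(w)\cup\{y\}$. This set has at least $k+2$ vertices, so $G$ contains $K_{k+1,k+2}$, a contradiction.
\end{proof}

\begin{observation}\label{obs:nonempty}
If $\delta=k+1$, then $C'$ is non-empty.
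\end{observation}

\begin{proof}
Here $u\in A$ and $A$ is complete to $A'$. Since $G$ is $K_{k+1,k+2}$-free, the set $S=A\setminus\{u\}$ has at most $k$ vertices. If $C'$ is empty, then each vertex of $U'\setminus A'$ has $k$ neighbors in $S$. Hence $|S|=k$ and $S$ is complete to $U'$. The other vertices of $U$ have degree at least $k+1$, and $e(G)\le m$ forces equality for all of them. Thus $G\in\F$, a contradiction.
\end{proof}

\section{Counting from a root}\label{sec:count}

In this section we show that $C$ is always small, and that it is empty for roots of the following kind.

\begin{definition}
A root is \emph{nice} if it has degree $k+1$ and lies in a copy of $K_{k+1,k+1}$.
\end{definition}

For a nice root, we have $\delta=k+1$ and $|A|\ge k+1$. For any root, the definitions of $A$ and $B$ give
\begin{equation}\label{eq:base}
e(A\cup B,A')\ge k(n-|C|)+|A|.
\end{equation}

\begin{lemma}\label{count}
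For every root, $|C|\le2(k+1)(\delta-k)$. For a nice root, $C$ is empty.
\end{lemma}

\begin{proof}
\textbf{Case 1}: every vertex of $B$ has a neighbor in $B'$. By Observation~\ref{obs:C},
\begin{align*}
e(G)&=e(A,A')+e(B,A'\cup B')+e(C,U')+e(A,B')+e(A\cup B,C')\\
&\ge(k+1)|A|+(k+1)|B|+\delta|C|+k|B'|+(k+1)|C'|\\
&=(k+1)n+(\delta-k-1)|C|+k(n-\delta)+|C'|\\
&=m+(\delta-k-1)(|C|-k)+|C'|.
\end{align*}
Since $e(G)\le m$, Observation~\ref{obs:nonempty} rules out $\delta=k+1$. Hence $\delta>k+1$, the root is not nice, and $|C|\le k$.
\smallskip

\textbf{Case 2}: some $v\in B$ has no neighbor in $B'$. Let $X$ be the set of vertices of $B'$ with exactly $k$ neighbors in $A\cup B$. These neighbors all lie in $A$, so there are no edges between $X$ and $B$. By Observation~\ref{obs:C},
\begin{equation}\label{eq:middle}
e(A\cup B,U'\setminus A')\ge(k+1)(n-\delta)-|X|.
\end{equation}
We make up for the term $-|X|$ by proving that
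\begin{equation}\label{eq:charge}
e(C,U')\ge\left(k+\tfrac12\right)|C|+|X|.
\end{equation}

Give each $w\in C$ a charge of $d(w)$, and let $r(w)=|N(w)\setminus X|$. The vertex $w$ sends $0$, $\frac12$, or $1$ to each of its neighbors in $X$, according as $r(w)<k$, $r(w)=k$, or $r(w)>k$. It is left with $d(w)$, $\frac12(d(w)+k)$, or $r(w)$, respectively. As $d(w)\ge k+1$, this is always at least $k+\frac12$.

It remains to check that each $x\in X$ receives at least $1$. Let $(P,P')$ be a witness of the missing edge $vx$. Then $P\subseteq A\cup C$ and $P'\subseteq A'\cup C'$. If $P'\subseteq A'$, then $|P'|=k$ because $v\in B$, so $P$ consists of $k+1$ neighbors of $x$ in $A\cup B$, contrary to $x\in X$. Thus $P'$ contains a vertex of $C'$. That vertex is complete to $P$, so $|P\cap A|\le k-1$, and therefore
\[
|P\cap C|\ge|P|-k+1.
\]
Every $w\in P\cap C$ is adjacent to $x$ and has $r(w)\ge|P'|$. If $(|P|,|P'|)=(k,k+1)$, then at least one vertex sends $1$ to $x$. If $(|P|,|P'|)=(k+1,k)$, then at least two vertices send at least $\frac12$ each. This proves \eqref{eq:charge}.

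Adding \eqref{eq:base}, \eqref{eq:middle}, and \eqref{eq:charge}, we get
\[
m\ge e(G)\ge kn+(k+1)(n-\delta)+|A|+\tfrac12|C|.
\]
That is, $|A|+\frac12|C|\le(k+1)(\delta-k)$, which implies both assertions.
\end{proof}

\section{Finding two nice roots}\label{sec:nice}

When $C$ is small, about $kn$ edges meet $A'$, and this limits the degrees in the rest of $U'$.

\begin{lemma}\label{degrees}
For every root, some vertex of $U'\setminus A'$ has degree $k+1$. For a nice root, every vertex of $U'\setminus A'$ has degree $k+1$.
\end{lemma}

\begin{proof}
From \eqref{eq:base} and $e(G)\le m$, we obtain
\begin{equation}\label{eq:excess}
\sum_{y\in U'\setminus A'}\bigl(d(y)-k-1\bigr)\le(k+1)(\delta-k)-|A|+k|C|.
\end{equation}
All terms of the sum are non-negative. For a nice root, the right side is at most $0$ by Lemma~\ref{count}, so they all vanish.

For an arbitrary root, Lemma~\ref{count} bounds the right side by $(2k+1)(k+1)(\delta-k)$. If no term vanishes, then each of the $n-\delta$ terms satisfies
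\[
d(y)-k-1\ge\tfrac12(d(y)-k)\ge\tfrac12(\delta-k).
\]
Since $k<\delta\le2k$, it follows that
\[
n\le2k+2(2k+1)(k+1)<4(k+1)^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{mindeg} and Lemma~\ref{degrees}, we have $\delta=k+1$, and there is a missing edge $uy$, with $u\in U$ and $y\in U'$, whose ends both have degree $k+1$. Let $(P,P')$ be a witness of $uy$. By symmetry between the classes, we may assume that $|P|=k$ and $P'=N(u)$. Then $P\cup\{u\}$ is complete to $N(u)$, so $u$ is a nice root. Form the partition for this root. We have $P\subseteq A$, and each vertex of $P$ has degree at least $k+2$, being complete to $N(u)\cup\{y\}$.

By Observation~\ref{obs:nonempty}, there is a vertex $z\in C'$. Lemma~\ref{degrees} gives $d(z)=k+1$. Let $(Q,Q')$ be a witness of $uz$. By Observation~\ref{obs:C}, we have $|Q|=k+1$, so $Q$ and $Q'\cup\{z\}$ span a copy of $K_{k+1,k+1}$. Hence $z$ is a nice root too.

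Now apply Lemma~\ref{degrees} with root $z$. Every vertex of $U$ that is not adjacent to $z$ has degree $k+1$, so $z$ is adjacent to all $k$ vertices of $P\subseteq A$. This contradicts $z\in C'$.
\end{proof}

\section{Concluding remarks}

Apart from the first assertion of Lemma~\ref{degrees}, the argument by contradiction uses only $n>2k$. We have not optimized the threshold $4(t-1)^2$, and it is natural to ask whether Theorem~\ref{main} holds for all $n\ge t$.

The assumption $s=t-1$ matters in Case 2 of Lemma~\ref{count}. There each vertex of $X$ is short of just one edge, and a single witness supplies it. For general $s$, the shortfall can be as large as $t-s$. The argument as it stands therefore does not give the lower bound of \cite{CCH} for $t-s\ge2$. A suitable extension of \eqref{eq:charge} might help with further cases of Conjecture~\ref{conj}.

\end{document}
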